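# Irreducible projective representations from Higgs bundles: a short proof of the theorem of Sun, Yang and Zuo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Yang and Zuo proved that a semistable graded logarithmic Higgs bundle of rank $r<p$, with vanishing discriminant and degree prime to $r$, yields a geometrically absolutely irreducible $\mathrm{PGL}_r(\mathbb F_{p^f})$-representation of the fundamental group of the generic fibre. We give a direct proof that uses no period rings, no categories of Fontaine–Faltings modules and no full faithfulness theorem. Locally the representation is the solution set of an explicit system of equations. Its irreducibility follows from Kummer theory.

## 1. Introduction

Let $k$ be a finite field of characteristic $p$, and put $W=W(k)$ and $K=W[1/p]$. Let $X/W$ be smooth and proper, with geometrically connected fibres of dimension $d\ge1$. Let $D\subset X$ be a relative simple normal crossing divisor, possibly empty, and put $X^\circ=X\setminus D$.

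Fix an ample divisor $H$ on the special fibre $X_1$. For a sheaf $E$ of rank $r$ on $X_1$, put
$$\deg E=c_1(E)H^{d-1},\qquad \Delta_H(E)=\big(2rc_2(E)-(r-1)c_1(E)^2\big)H^{d-2},$$
with $\Delta_H=0$ if $d=1$. Higgs fields and connections are integrable and have logarithmic poles along $D$. Semistability means slope $H$-semistability.

**Theorem.** *Let $(E,\theta)$ be a semistable graded Higgs bundle on $X_1$ of rank $r\le p-1$, with $\Delta_H(E)=0$. Then there are an integer $f\geq 1$ and a continuous homomorphism*
$$\rho:\pi_1(X^\circ_{K'})\longrightarrow \mathrm{PGL}_r(\mathbb F_{p^f}),\qquad K'=W(k\cdot\mathbb F_{p^f})[1/p],$$
*with the following property. If an $s$-dimensional subspace of $\overline{\mathbb F}_p^{\,r}$ is invariant under $\pi_1(X^\circ_{\overline K})$, then $r$ divides $s\deg E$.*

*In particular, if $r$ and $\deg E$ are coprime, then $\rho$ is geometrically absolutely irreducible.*

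**Previous work.** The coprime case is the main theorem of Sun, Yang and Zuo [SYZ, Theorem 0.5]. It builds on the Higgs–de Rham flow of Lan, Sheng and Zuo [LSZ19].

Their proof first finds a flow that is periodic up to a line bundle. It then introduces twisted Fontaine–Faltings modules, proves an equivalence of categories, and constructs a projective version of Faltings' functor [F89]. Irreducibility comes from matching subrepresentations with subflows. For geometric irreducibility, the theory is rebuilt over divided power hulls of arbitrarily ramified extensions of $W$ [SYZ, §5]. The details of the logarithmic Faltings functor were written out later by Liu, Yang and Zuo [LYZ]. I know of no other proof; Langer's variant [L23, §7.1] appeals to [SYZ].

**What is new.** We keep the first step, which we reprove in §2, and replace the rest by two arguments.

1. We construct the local representations directly from the Higgs bundles (§3). Independence of coordinates and the Galois action both come from the binomial expansion of $(1+\pi z)^p$, where $\pi^p=-p$.
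2. We never convert a subrepresentation into a Higgs subbundle. Its determinant is a Kummer character, and reducing that character to $X_1$ gives $r\mid s\deg E$ (§5). This proves geometric and absolute irreducibility at once. It also gives the divisibility statement without coprimality.

Beyond standard algebraic geometry, we use only the inverse Cartier transform and facts (A)–(C) below. They concern sheaves in characteristic $p$, and they are also inputs to [SYZ]. No result of [SYZ] or [F89] is used. The equivalences of categories in [SYZ] are not part of the theorem, and we do not reprove them.

**Borrowed ideas.** The pigeonhole argument in §2 is that of [LSZ19, SYZ]. Equation (6), the method of solving it, and the algebraization in §4 are adapted from Fontaine–Laffaille [FL] and Faltings [F89]. The exponential cocycle is modelled on [LSZ15] and [F05]. The scalar in Proposition 5(d) appears in another form in [SYZ, §2.4]. Roots of boundary equations are used to remove logarithmic poles in [KYZ]. Finally, §5 is an analogue of a determinant argument familiar from Narasimhan–Seshadri theory: if a product of commutators of $r\times r$ matrices is a primitive $r$-th root of unity, then the matrices act irreducibly.

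The theorem is trivial for $r=1$, so we assume that $p$ is odd.

## 2. A cycle of Higgs bundles

### Charts

Let $U\subset X$ be an affine open set meeting $X_1$. Let $R=R_U$ be the $p$-adic completion of $\mathcal O(U)$, which is a regular domain. *Coordinates* on $U$ are elements $t_1,\dots,t_d\in R$ such that:

- $R/p$ is étale over $k[t_1,\dots,t_d]$;
- each $t_a$ is a unit or an equation of an irreducible component of $D$;
- $\tau=t_1\cdots t_d$ is an equation of $D$.

We call $U$ a *chart* if it has coordinates. Charts cover $X_1$. For a sheaf $E$ on $X_1$, we write $E(U)$ for its sections over $U\cap X_1$.

Write $\partial_a=t_a\,\partial/\partial t_a$, $\theta_a=\theta(\partial_a)$ and $\nabla_a=\nabla(\partial_a)$, and use multi-index notation. The symbol $\exp$ denotes the exponential series truncated to degrees $<p$.

Coordinates determine a Frobenius lift $\Phi:R\to R$ with $\Phi(t_a)=t_a^p$. A *monomial* is a unit of $R$ times a product of powers of the $t_a$. This notion does not depend on the coordinates. Every monomial $m$ satisfies $\Phi(m)\in m^p(1+pR)$. Thus the lift $\Phi'$ attached to a second coordinate system satisfies
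$$\Phi'(t_a)=t_a^p(1+ph_a),\qquad h_a\in R.$$

### The inverse Cartier transform

Let $(E,\theta)$ be a graded Higgs bundle of rank $<p$. Its inverse Cartier transform $(V,\nabla)=C^{-1}(E,\theta)$ [OV, S] has the following explicit description [LSZ15], [LSYZ, Appendix]. The sign convention for $\theta$ is immaterial for graded Higgs bundles.

Each coordinate system identifies $V(U)$ with the Frobenius pullback of $E(U)$. It therefore gives a $p$-linear map $\iota:E(U)\to V(U)$ that takes bases to bases. The connection, and the map $\iota'$ of a second coordinate system, are given by
$$\nabla_a\iota(e)=\iota(\theta_ae),\qquad \iota'(e)=\sum_{|I|<p}\frac{h^I}{I!}\,\iota(\theta^Ie).\tag{1}$$

We use three facts, numbered as in the arXiv version of [L22].

**(A)** If $(E,\theta)$ is also semistable, then $V$ has a canonical Griffiths transverse filtration whose graded Higgs sheaf is torsion free and semistable [L22, Theorem 1.5]. See also [LSZ19, Theorem A.4] and [L14, Theorem 5.12].

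**(B)** Let $d\ge2$. A torsion-free semistable Higgs sheaf of rank $r\le p$ is locally free with $\Delta_H=0$ if and only if $c_i=\binom ri(c_1/r)^i$ for all $i$ in rational $l$-adic cohomology, $l\neq p$ [L22, Theorem 2.2].

**(C)** Semistable Higgs bundles with fixed rank, fixed $c_1$ and $\Delta_H=0$ form a bounded family [L22, Theorem 1.2].

These are stated over $\overline k$. The filtration in (A) is canonical, so it descends to $k$.

**Lemma 1.** *Under the hypotheses of the theorem, there are integers $f\ge1$ and $\nu\ge0$, graded Higgs bundles $E_0,\dots,E_f$ of rank $r$, and a line bundle $L$ on $X_1$, with the following properties. Put $q=p^f$ and $w=p-2$.*

1. *For $0\le n<f$, the bundle $V_n=C^{-1}E_n$ has a Griffiths transverse filtration with $\mathrm{Fil}^0=V_n$, $\mathrm{Fil}^{w+1}=0$ and $\operatorname{gr}V_n=E_{n+1}$.*
2. *There is an isomorphism of Higgs bundles $E_f\cong E_0\otimes L$, and*
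$$r\deg L=p^\nu(q-1)\deg E.\tag{2}$$

*Proof.* Start with $E_0=E$ and put $E_{n+1}=\operatorname{gr}C^{-1}E_n$, using (A). By (1), $C^{-1}E_n$ is an iterated extension of the Frobenius pullbacks of the graded pieces of $E_n$. Hence
$$c_i(E_{n+1})=p^ic_i(E_n),\qquad \det E_{n+1}\cong(\det E_n)^p.$$
By (B) and induction, every $E_n$ is locally free with $\Delta_H=0$. For $d=1$ this is automatic.

Deleting repeated steps of a filtration preserves transversality and the associated Higgs bundle. Since $r\le p-1$, we may therefore place all the jumps in $[0,w]$.

For the infinitely many $n$ with $p^n\equiv1\pmod r$, consider
$$E_n\otimes(\det E)^{-(p^n-1)/r}.$$
These Higgs bundles have determinant $\det E$, so they form a bounded family by (C). The underlying bundles occur among the $k$-points of finitely many Quot schemes, and each carries finitely many Higgs fields, because $k$ is finite. Thus two of them, with indices $\nu<\nu+f$, are isomorphic. Take $L=(\det E)^{p^\nu(q-1)/r}$ and renumber so that $E_\nu$ becomes $E_0$. ∎

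Fix these data and replace $k$ by $k\cdot\mathbb F_q$, so that $K=K'$. From now on we use only charts on which $L$ and all $\operatorname{gr}^iV_n$ are free. They still cover $X_1$, and the intersection of two of them is again such a chart.

## 3. The local representations

All the rings $R_U$ lie in the completed local ring of $X$ at the generic point of $X_1$. Fix an algebraic closure $\Omega$ of its fraction field, and $\pi\in\Omega$ with $\pi^p=-p$.

Fix a chart $U$. Let $\overline R$ be the integral closure of $R$ in the maximal extension of $\operatorname{Frac}R$ inside $\Omega$ that is unramified over $R[1/p\tau]$. Put
$$G_U=\operatorname{Aut}(\overline R/R)=\pi_1(\operatorname{Spec}R[1/p\tau]),\qquad S=\overline R/p.$$
Since $\overline R$ is normal, for $y,y'\in\overline R$ we have
$$y\equiv y'\pmod\pi\iff y^p\equiv y'^p\pmod p.\tag{3}$$
For a bundle $E$ on $X_1$, write $E_S=E(U)\otimes_RS$.

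### Roots

A *root* is a coordinate system together with a ring homomorphism $\kappa:R\to\overline R$ such that $\kappa\circ\Phi$ is the inclusion. It satisfies $\kappa(b)^p\equiv b\pmod p$ for all $b\in R$.

Consider the map $R[T_1,\dots,T_d]/(T_a^p-t_a)\to R$ given by $\Phi$ and $T_a\mapsto t_a$. It is an isomorphism modulo $p$, because the $t_a$ form a $p$-basis, and hence it is an isomorphism. So choosing $\kappa$ amounts to choosing $p$-th roots $\kappa(t_a)$ of the $t_a$, and $\kappa(R)=R[t_1^{1/p},\dots,t_d^{1/p}]$.

Let $\kappa,\kappa'$ be roots, possibly for different coordinates. By (3), $\kappa'\equiv\kappa\pmod\pi$. For a monomial $m$, both $\kappa(m)^p$ and $\kappa'(m)^p$ lie in $m(1+p\overline R)$. Normality and (3) then give
$$\kappa'(m)=\kappa(m)\big(1+\pi z(m)\big),\qquad z(m)\in\overline R.$$
Using the coordinates of $\kappa$, put $z_a=z(t_a)$, and define a logarithmic vector field with coefficients in $S$ by
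$$\beta_{\kappa\kappa'}=\sum_a z_a^p\,\partial_a .$$

The map $b\mapsto\big((\kappa'b-\kappa b)/\pi\big)^p$ is a derivation $R/p\to S$. It agrees with $\beta_{\kappa\kappa'}$ on the $t_a$, hence everywhere. Therefore
$$\langle\beta_{\kappa\kappa'},d\log m\rangle=z(m)^p$$
for units $m$. Both sides turn products into sums, so this holds for all monomials.

This description does not involve coordinates. Moreover, $z(m)$ is additive modulo $\pi$ along a chain of roots $\kappa,\kappa',\kappa''$. Hence $\beta_{\kappa\kappa'}+\beta_{\kappa'\kappa''}=\beta_{\kappa\kappa''}$. For each Higgs bundle $E=E_n$, we obtain automorphisms of $E_S$:
$$g_{\kappa\kappa'}=\exp\theta(\beta_{\kappa\kappa'})=\sum_{|I|<p}\frac{z^{pI}}{I!}\theta^I,\qquad g_{\kappa\kappa'}g_{\kappa'\kappa''}=g_{\kappa\kappa''}.\tag{4}$$

Let $V=C^{-1}E$. A root $\kappa$ defines an additive map
$$V(U)\to E_S,\qquad v\mapsto v^\kappa,\qquad \big(b\,\iota(e)\big)^\kappa=\kappa(b)\,e.$$
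It is well defined because $\kappa(b^p)=b$ in $S$, and it takes bases to bases.

The next lemma is the key computation.

**Lemma 2.** *Put $\lambda_a=\sum_{j=1}^{p-1}(-1)^{j-1}(\pi z_a)^j/j$. Then for all $v\in V(U)$,*
$$g_{\kappa\kappa'}(v^{\kappa'})=\sum_{|I|<p}\frac{\lambda^I}{I!}(\nabla^Iv)^\kappa .$$

*Proof.* Any product of $p$ of the $\lambda_a$ vanishes in $S$. By the Leibniz rule, the map
$$b\mapsto\sum_{|I|<p}\frac{\lambda^I}{I!}\,\kappa(\partial^Ib)$$
is therefore a ring homomorphism $R/p\to S$. It agrees with $\kappa'$ on $k$, and modulo the nilpotent ideal $\pi S$. It sends $t_a$ to $\kappa(t_a)\exp\lambda_a=\kappa'(t_a)$. By étaleness it equals $\kappa'$.

By the Leibniz rule again, both sides of the lemma are $\kappa'$-semilinear in $v$. So we may take $v=\iota'(e)$. The left side is then $\exp(\sum z_a^p\theta_a)e$. By (1), the right side is $\exp\big(\sum(\lambda_a+\kappa'(h_a))\theta_a\big)e$. It remains to prove that
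$$z_a^p=\lambda_a+\kappa'(h_a)\quad\text{in }S.\tag{5}$$

From $\kappa'(\Phi't_a)=t_a=\kappa(t_a)^p$ we get
$$(1+\pi z_a)^p\big(1+p\kappa'(h_a)\big)=1.$$
Since $\pi^p=-p$, and $\frac1p\binom pj\equiv(-1)^{j-1}/j\pmod p$ for $0<j<p$, we also have
$$(1+\pi z_a)^p\equiv1+p(\lambda_a-z_a^p)\pmod{p^2}.$$
Together these give (5). ∎

### A partially defined Frobenius

Fix $0\le n<f$. For $v\in\mathrm{Fil}^iV_n(U)$, let $[v]_i\in E_{n+1}(U)$ be its class in $\operatorname{gr}^i$. For $i<0$ we put $\mathrm{Fil}^i=V_n$, so that $[v]_i=0$.

Let $N_{n,\kappa}\subset E_{n,S}$ be the $S$-submodule generated by the elements $\pi^{w-i}v^\kappa$ with $i\le w$ and $v\in\mathrm{Fil}^iV_n(U)$.

**Lemma 3.** *There is a unique additive map $\varphi_\kappa:N_{n,\kappa}\to E_{n+1,S}$ such that*
$$\varphi_\kappa(y\,\pi^{w-i}v^\kappa)=y^p[v]_i\qquad(y\in S,\ i\le w,\ v\in\mathrm{Fil}^i).$$
*Moreover, $g_{\kappa\kappa'}N_{n,\kappa'}=N_{n,\kappa}$ and $\varphi_\kappa\, g_{\kappa\kappa'}=g_{\kappa\kappa'}\,\varphi_{\kappa'}$.*

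*Proof.* Choose a basis $(v_j)$ of $V_n(U)$ adapted to the filtration, with $v_j$ of weight $i_j\in[0,w]$. The elements of $N_{n,\kappa}$ are the sums $\sum y_j\pi^{w-i_j}v_j^\kappa$. Such a sum determines each $y_j$ modulo $\pi$, hence determines $y_j^p\in S$. Send it to $\sum y_j^p[v_j]_{i_j}$. The stated formula follows by expanding $v$ in the basis and using $\kappa(b)^p=b$ and $\pi^p=0$ in $S$.

Write $\lambda_a=\pi\mu_a$ with $\mu_a\equiv z_a\pmod\pi$. For $v\in\mathrm{Fil}^i$, Lemma 2 gives
$$g_{\kappa\kappa'}(y\,\pi^{w-i}v^{\kappa'})=\sum_{|I|<p}y\,\frac{\mu^I}{I!}\,\pi^{w-(i-|I|)}(\nabla^Iv)^\kappa.$$
By transversality, $\nabla^Iv\in\mathrm{Fil}^{i-|I|}$. So this element lies in $N_{n,\kappa}$, and $\varphi_\kappa$ sends it to
$$\sum_{|I|<p}y^p\frac{z^{pI}}{I!}\theta^I[v]_i=g_{\kappa\kappa'}(y^p[v]_i).$$
Exchanging $\kappa$ and $\kappa'$ gives equality of the submodules. ∎

### The solution space

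The composite $\varphi_\kappa^f$ is a $q$-linear map from a submodule of $E_{0,S}$ to $E_{f,S}=(E_0\otimes L)_S$. For a generator $\ell$ of $L(U)$, define the $\mathbb F_q$-vector space
$$\mathbb V(U,\kappa,\ell)=\{x\in E_{0,S}:\ \varphi_\kappa^f(x)\text{ is defined and equals }x\otimes\ell\}.$$

**Lemma 4.** *There are a matrix $A\in\mathrm{GL}_{rf}(R)$ and a diagonal matrix $\Pi$, with diagonal entries in $\{1,\pi,\dots,\pi^w\}$, such that $\mathbb V(U,\kappa,\ell)$ is in bijection with the solutions $y\in\overline R^{\,rf}$ of*
$$\Pi y=\kappa(A)\,y^{(p)},\qquad\text{where } y^{(p)}=(y_j^p)_j.\tag{6}$$
*This system defines a finite free algebra of rank $q^r$ over $R_1=\kappa(R)[\pi]$, which is étale after inverting $p$. All its $q^r$ solutions in $\Omega^{rf}$ lie in $\overline R^{\,rf}$.*

*Proof.* Use $\ell$ to identify $E_f(U)$ with $E_0(U)$, and read $n$ modulo $f$. An element of $\mathbb V(U,\kappa,\ell)$ is then the same as a tuple $x_n\in N_{n,\kappa}$ with $x_{n+1}=\varphi_\kappa(x_n)$. In adapted bases $(v_{nj})_j$ of weights $i_{nj}$, this reads
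$$x_n=\sum_jy_{nj}\pi^{w-i_{nj}}v_{nj}^\kappa,\qquad x_{n+1}=\sum_jy_{nj}^p\,\big(\iota[v_{nj}]_{i_{nj}}\big)^\kappa.$$
Both $(v_{n+1,j})_j$ and $(\iota[v_{nj}]_{i_{nj}})_j$ are bases of $V_{n+1}(U)$. Assemble the transition matrices into a block cyclic matrix, lift it to $A\in\mathrm{GL}_{rf}(R)$, and put $\Pi=\operatorname{diag}(\pi^{w-i_{nj}})$. Taking coordinates identifies $\mathbb V(U,\kappa,\ell)$ with the set of vectors $\Pi y\bmod p$, where $y\in\overline R^{\,rf}$ solves (6) modulo $p$.

For two such solutions, $\Pi y\equiv\Pi y'\pmod p$ if and only if $y\equiv y'\pmod\pi$, by (3) and (6). So we must show that each solution $y$ modulo $p$ is congruent modulo $\pi$ to a unique exact solution.

We have $(y_j+\pi u_j)^p-y_j^p\in p\overline R[u_j]$. Hence equation (6) for $y+\pi u$ has the form $\pi\Pi u=pP(u)$, where $P$ is a vector of polynomials over $\overline R$. Since $w=p-2$, it can be rewritten as
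$$u=\pi P_1(u),$$
with $P_1$ again polynomial over $\overline R$. Every finite $R$-subalgebra of $\overline R$ containing $\pi$ and the coefficients of $P_1$ is $\pi$-adically complete. The contraction principle gives exactly one solution in each such subalgebra, hence exactly one in $\overline R$.

The algebra
$$R_1[y]\big/\big(y^{(p)}-\kappa(A)^{-1}\Pi y\big)$$
is free over $R_1$ on the products $\prod y_j^{e_j}$ with $0\le e_j<p$. Its rank is thus $p^{rf}=q^r$. The Jacobian matrix of the equations is
$$-\Big(\kappa(A)^{-1}-\operatorname{diag}(y_j^{p-1})\,p\Pi^{-1}\Big)\Pi.$$
The factor in parentheses is invertible modulo $\pi$, and $\pi$ lies in the Jacobson radical of the algebra. So the algebra is étale after inverting $p$. Since $R_1$ is finite over $R$, and étale over it after inverting $p\tau$, the last assertion follows. ∎

### The Galois action

If $\gamma\in G_U$, then $\gamma\kappa$ is again a root. Let $\gamma$ act on $E_{n,S}$ through $S$. We have $\gamma(v^\kappa)=v^{\gamma\kappa}$. Replacing $\pi$ by another $p$-th root of $-p$ changes none of $g$, $N$ and $\varphi$. Therefore
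$$\gamma\,g_{\kappa\kappa'}=g_{\gamma\kappa,\gamma\kappa'}\,\gamma,\qquad \gamma\,\varphi_\kappa=\varphi_{\gamma\kappa}\,\gamma .$$
By (4), the formula
$$\gamma*x=g_{\kappa,\gamma\kappa}(\gamma x)$$
defines a semilinear action of $G_U$ on $E_{0,S}$. The isomorphism $E_f\cong E_0\otimes L$ respects Higgs fields, so it commutes with the maps $g$. By Lemma 3, the action preserves $\mathbb V(U,\kappa,\ell)$.

**Proposition 5.**

- **(a)** *$\mathbb V(U,\kappa,\ell)$ is a continuous $r$-dimensional $\mathbb F_q$-representation of $G_U$.*
- **(b)** *The inertia group of any prime $\mathfrak P$ of $\overline R$ with $p\notin\mathfrak P$ acts through a $p$-group.*
- **(c)** *The map $g_{\kappa\kappa'}:\mathbb V(U,\kappa',\ell)\to\mathbb V(U,\kappa,\ell)$ is an equivariant isomorphism. For a chart $U'\subset U$, restriction $\mathbb V(U,\kappa,\ell)\to\mathbb V(U',\kappa,\ell)$ is an isomorphism, equivariant for $G_{U'}\to G_U$.*
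- **(d)** *Let $u\in R^\times$, and choose $c\in\overline R$ with $c^{q-1}=u$. Multiplication by $c$ is an isomorphism $\mathbb V(U,\kappa,\ell)\to\mathbb V(U,\kappa,u\ell)$, and*
$$\gamma*(cx)=\frac{\gamma c}{c}\cdot c\,(\gamma*x),\qquad \frac{\gamma c}{c}\in\mu_{q-1}=\mathbb F_q^\times.$$

*Proof.* (a) The action is $\mathbb F_q$-linear because $\mathbb F_q\subset k$. Lemma 4 gives the dimension. The open subgroup fixing $R_1$ and all solutions of (6) acts trivially, which gives continuity.

(b) The inertia group fixes $\pi$ and $\mu_p$. So its action on the $\kappa(t_a)$ gives a homomorphism to $\mu_p^d$. An element $\gamma$ of the kernel fixes $R_1$. For each solution $y$ of (6), the vector $\gamma y$ is then a solution congruent to $y$ modulo $\mathfrak P$. By étaleness, $\gamma y=y$. Hence the kernel acts trivially.

(c) The first claim follows from (4) and Lemma 3. For the second, extend $\kappa$ to $R_{U'}$ using the same coordinates and the same $p$-th roots. Both spaces are then the solution set in $\Omega^{rf}$ of the same system (6).

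(d) We have $\varphi_\kappa^f(cx)=c^qx\otimes\ell=cx\otimes u\ell$. The formula for the action is its semilinearity. ∎

## 4. Gluing

Any two of the spaces $\mathbb V(U,\kappa,\ell)$ can be identified: restrict to the intersection of the charts, apply $g_{\kappa\kappa'}$, and multiply by $c$. These operations commute, the maps $g$ satisfy (4), and $c$ is unique up to $\mathbb F_q^\times$. So the identifications are well defined and transitive up to scalars.

Choose a basis of one of the spaces, and put $\Gamma=\mathrm{PGL}_r(\mathbb F_q)$. By Proposition 5 we obtain homomorphisms
$$\rho_U:G_U\to\Gamma$$
that are independent of $\kappa$ and $\ell$, and compatible with shrinking $U$.

**Lemma 6.** *There is a continuous homomorphism $\rho:\pi_1(X_K^\circ,\operatorname{Spec}\Omega)\to\Gamma$ that induces every $\rho_U$.*

*Proof.* The $\rho_U$ define compatible pointed $\Gamma$-torsors over the schemes $\operatorname{Spec}R_U[1/p\tau]$. Let $B_U$ be the normalization of $R_U$ in the corresponding torsor. It is a finite $R_U$-algebra with an action of $\Gamma$.

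The rings $R_U$ are excellent [V]. For $U'\subset U$, the map $R_U\to R_{U'}$ induces isomorphisms of completed local rings at the maximal ideals of $R_{U'}$, so it is regular. Normalization commutes with regular base change [EGA, IV, §6.14]. Hence $B_U\otimes_{R_U}R_{U'}=B_{U'}$.

The $B_U$ therefore form a coherent algebra with $\Gamma$-action on the $p$-adic completion of $X$. By Grothendieck's existence theorem [EGA, III, 5.1.4], this algebra comes from a finite morphism $Y\to X$ with $\Gamma$-action.

The maps $\operatorname{Spec}R_U\to X$ are flat and cover $X_1$. Since $X$ is proper, they cover $X$. By flat descent, $Y$ is a $\Gamma$-torsor over $X_K^\circ$. With its given $\Omega$-point, it defines $\rho$. ∎

## 5. Irreducibility

Suppose that an $s$-dimensional subspace $P\subset\overline{\mathbb F}_p^{\,r}$ is invariant under $\pi_1(X^\circ_{\overline K})$. We show that $q-1$ divides $s\deg L$.

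**Step 1: determinant characters.** The subspace $P$ is defined over a finite extension $\mathbb F_Q$ of $\mathbb F_q$. Put $m=(Q-1)/(q-1)$.

The stabilizer of $P$ in $\pi_1(X_K^\circ)$ is open and contains the geometric fundamental group. So it contains $\pi_1(X^\circ_{K_1})$ for some finite extension $K_1\subset\Omega$ of $K$. Let $\mathcal O_1$ be its ring of integers, $\varpi$ a uniformizer and $k_1$ the residue field. Enlarging $K_1$, we may assume that $\mathbb F_Q\subset k_1$, compatibly with $\mathbb F_q\subset k$. We identify $\mathbb F_Q^\times$ with $\mu_{Q-1}(K_1)$.

Put $Z=X_1\otimes_kk_1$, a smooth integral projective variety. For a chart $U$, put $R^+=R\otimes_W\mathcal O_1$. This ring is $\varpi$-adically complete, and $R^+/\varpi$ is the ring of a nonempty affine open subset $Z_U$ of $Z$. Hence $R^+$ is a regular domain. Being finite over $R$, it embeds in $\Omega$.

The subgroup $G_U^+\subset G_U$ fixing $K_1$ preserves the subspace of $\mathbb V(U,\kappa,\ell)\otimes\mathbb F_Q$ corresponding to $P$. Let
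$$\chi_{U,\ell}:G_U^+\to\mu_{Q-1}$$
be the determinant of its action on that subspace. By Kummer theory, $\chi_{U,\ell}$ is the character of a $(Q-1)$-th root of some
$$b_{U,\ell}\in\operatorname{Frac}(R^+)^\times,$$
which is unique up to $(Q-1)$-th powers. By Proposition 5(c), its class is independent of $\kappa$ and compatible with shrinking $U$.

By Proposition 5(d), $\chi_{U,u\ell}(\gamma)=(\gamma c/c)^s\chi_{U,\ell}(\gamma)$. Since $(c^s)^{Q-1}=u^{sm}$, this says that
$$b_{U,u\ell}\equiv u^{sm}\,b_{U,\ell}\quad\text{modulo $(Q-1)$-th powers.}\tag{7}$$

**Step 2: reduction to the special fibre.** For $b\in\operatorname{Frac}(R^+)^\times$, define
$$\overline b=\big(b\,\varpi^{-\operatorname{ord}_\varpi b}\bmod\varpi\big)\in k_1(Z)^\times.$$
This is multiplicative in $b$ and compatible with shrinking $U$.

The character $\chi_{U,\ell}$ has order prime to $p$. By Proposition 5(b), it is unramified at every height one prime of $R^+$ other than $(\varpi)$, including those on $D$. So the order of $b_{U,\ell}$ at each such prime is divisible by $Q-1$.

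The local rings of $R^+$ are factorial. Thus at each point of $Z_U$, the element $b_{U,\ell}$ is the product of a unit, a power of $\varpi$ and a $(Q-1)$-th power. Consequently,
$$\operatorname{div}\big(\overline b_{U,\ell}\big)\big|_{Z_U}\ \text{ is divisible by }Q-1.\tag{8}$$

**Step 3: taking degrees.** Consider the nonzero rational sections
$$\sigma_{U,\ell}=\ell^{\otimes sm}\big/\,\overline b_{U,\ell}$$
of $L^{\otimes sm}$ on $Z$. By (7), applied on the intersection of two charts, any two of them differ by a $(Q-1)$-th power in $k_1(Z)^\times$.

Fix one of these sections. By (8), its divisor is divisible by $Q-1$ on every $Z_U$, hence on all of $Z$. Intersecting with $H^{d-1}$ gives $(Q-1)\mid sm\deg L$, that is,
$$(q-1)\mid s\deg L.$$
By (2), this says that $r$ divides $sp^\nu\deg E$. As $r$ is prime to $p$, it divides $s\deg E$.

If $r$ and $\deg E$ are coprime, then $s=0$ or $s=r$. This proves the theorem. ∎
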